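\documentclass[preprint]{elsarticle}
\usepackage{amssymb,amsmath,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\Cov}{\operatorname{Cov}}
\newcommand{\av}[1]{\langle #1\rangle}

\begin{document}

\title{Exact Equivalence of the $q$-deformed Einstein Solid and the Harmonic Crystal}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Guha and Das fitted the Debye specific heat by an Einstein solid in Tsallis
statistics with a temperature dependent index $q(T)$. We prove an exact
equivalence, at all temperatures and for an arbitrary phonon spectrum. With the
physical temperature, an exact $q(T)\ge1$ exists if and only if the Einstein
frequency is at least the mean phonon frequency, and it is then unique and
analytic. For the Debye solid the threshold is $\theta_E=\frac34\theta_D$. There
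$q(T)$ has no free parameter and decreases strictly from $4/3$ to $17/16$. With the
Lagrange temperature, which Guha and Das use, an exact $q(T)$ exists for
$\theta_E\le\frac23\theta_D$ and does not exist for $\theta_E\ge\frac34\theta_D$.
In that convention every exact index approaches $1$ as $1/(T\ln T)$.
\end{abstract}

\maketitle

\section{Introduction}

The specific heat of solids has been a test of statistical mechanics since the
work of Einstein \cite{Einstein} and Debye \cite{Debye}. It is also a natural test
of the nonextensive statistics of Tsallis \cite{Tsallis,TMP}, in which an index
$q>1$ can be read as a measure of temperature fluctuations \cite{WW,BC}.

Guha and Das \cite{GD} proposed that this deformation can take the place of the
phonon spectrum. They kept a single Einstein frequency, with
$\theta_E\approx0.77\,\theta_D$, and fitted $q(T)=1+0.08\,e^{-5T/\theta_E}$ to data
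for copper. From the agreement of the plotted curves they concluded that the model
is equivalent to Debye's. The agreement is approximate, and their fitted low
temperature law is $T^{2.7}$.

Related studies keep $q$ constant. The implicit equation for the energy of one
oscillator appears in \cite{Martinez}. Ishihara \cite{Ish1,Ish2} expressed the
thermodynamics of oscillators through Barnes and Hurwitz zeta functions, and
evaluated it at high temperature and numerically. Hasegawa \cite{Hasegawa} deformed
the statistics of a full Debye spectrum, and Morse and relativistic oscillators are
treated in \cite{Goswami,Boumali}. To our knowledge it has not been determined
whether any $q(T)$ makes the equivalence exact.

We answer this question for every harmonic crystal. Sections 2 and 3 set up the
model and show that a deformed oscillator carries an effective frequency spectrum.
Section 4 contains the three main theorems. Auxiliary proofs are in the appendices.

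\section{Temperature and the modified entropy}

We set $\hbar=k_B=1$ and write $\theta=\theta_E$. An oscillator has levels
$n\theta$, $n=0,1,\dots$, above its zero point energy, which plays no role. As in
\cite{GD}, each of the $3N$ oscillators separately maximizes
\begin{equation}
S_q=\frac{1-c}{q-1},\qquad c=\sum_np_n^q,
\end{equation}
at fixed escort energy $\theta u$, where $u=\sum_n nP_n$ and $P_n=p_n^q/c$.
Throughout, $1\le q<2$. The value $q=1$ is Boltzmann--Gibbs statistics, and for
$q\ge2$ the $q$-exponential weights cannot be normalized.

Two temperatures are in use. The \emph{Lagrange temperature} $T_L$, adopted in
\cite{GD}, and the \emph{physical temperature} $T_P$ of the zeroth law \cite{Abe}
are
\begin{equation}
\frac{\theta}{T_L}=\frac{\partial S_q}{\partial u},\qquad T_P=c\,T_L\le T_L .
\end{equation}
We treat both. Put $\kappa=q-1$, $s=1/\kappa$ and $x=\theta/T_P$. For $q>1$ the
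unique maximizer is $p_n=(n+a)^{-s}/\zeta(s,a)$ for some $a>0$, where $\zeta$ is the
Hurwitz zeta function, and
\begin{equation}\label{state}
x=\frac{s\,\zeta(s+1,a)}{\zeta(s,a)},\qquad u=\frac sx-a .
\end{equation}
These known formulas \cite{Ish2} are derived in \ref{app:opt}. We also show there
that, at fixed $q$, both temperatures increase strictly from $0$ to $\infty$ with
$u$. Hence $u(T,q)$ is well defined in either convention.

\section{Specific heat of solids in Tsallis statistics}

\subsection{Einstein's theory}

Let
\begin{equation}
b(t)=\frac{t}{e^t-1},\qquad h(t)=b(t)-tb'(t)=\frac{t^2e^t}{(e^t-1)^2}.
\end{equation}
Einstein's thermal energy per oscillator is $U_E(T)=Tb(\theta/T)$, and
$C_V/3R=h(\theta/T)$. For $t>0$ we have (\ref{app:b})
\begin{gather}
b'<0,\qquad 0<b''\le\tfrac16,\qquad
1-\tfrac t2<b\le1-\tfrac t2+\tfrac{t^2}{12},\label{b1}\\
h'/b'\ \text{ and }\ h''/b''\ \text{ are strictly increasing.}\label{b2}
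\end{gather}

\subsection{Debye's theory and general harmonic crystals}

By a \emph{harmonic crystal} we mean a probability distribution of frequencies
$\omega>0$ that has bounded support and is not concentrated at one point. Averages
over it are written $\av{\cdot}$. The energy and specific heat per mode are
\begin{equation}
U(T)=T\av{b(\omega/T)},\qquad C(T)=U'(T)=\av{h(\omega/T)} .
\end{equation}
Debye's model has density $3\omega^2/\theta_D^3$ on $(0,\theta_D)$, so that
$\av\omega=\frac34\theta_D$ and $\av{\omega^2}=\frac35\theta_D^2$.

The ratio $U/T$ increases from $0$ to $1$, and at high temperature
\begin{equation}\label{highU}
U(T)=T-\frac{\av\omega}{2}+\frac{\av{\omega^2}}{12T}+O(T^{-3}).
\end{equation}
Since $b$ is decreasing and strictly convex, Jensen's inequality gives
\begin{equation}\label{jensen}
\theta\ge\av\omega\quad\Longrightarrow\quad U_E(T)<U(T)<T\ \text{ for all }T>0 .
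\end{equation}
By \eqref{b2}, $h$ is a strictly concave function of $b$. A second use of Jensen's
inequality shows that $(U-U_E)'<0$ at every zero of $U-U_E$. Therefore
\begin{equation}\label{cross}
U(T_0)\le U_E(T_0)\quad\Longrightarrow\quad U(T)<U_E(T)\ \text{ for all }T>T_0 .
\end{equation}

\subsection{Einstein's theory in Tsallis statistics}

As in \cite{GD}, the specific heat is the total derivative of the energy,
including the variation of $q$. We call $q:(0,\infty)\to[1,2)$ an \emph{exact
index} for a crystal if
\begin{equation}
\frac{d}{dT}\big[\theta\,u(T,q(T))\big]=C(T)\qquad\text{for all }T>0 .
\end{equation}
We shall see that $0<\theta u<T_P\le T_L$. The constant of integration therefore
vanishes, and exactness is equivalent to
\begin{equation}\label{exact}
\theta\,u(T,q(T))=U(T)\qquad\text{for all }T>0 .
\end{equation}

Let $\E$ denote the average over the probability density
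\begin{equation}
w(t)=\frac{t^{s-1}e^{-at}}{\Gamma(s)\zeta(s,a)\,(1-e^{-t})},\qquad t>0 .
\end{equation}
This is the Gamma law of superstatistics weighted by the partition function
\cite{BC,Boumali}. By \eqref{state}, $\E t=x$ and
$\partial x/\partial a=-\Var t<0$, so $(s,x)$ are analytic coordinates on the
states. With $V(t)=at+b(t)$ we have $(tw)'=(s-V)w$. Integration by parts, for
smooth $f$ of polynomial growth, gives
\begin{equation}\label{parts}
\E V=s,\qquad \E[tf'(t)]=\Cov(f,V).
\end{equation}
The first identity shows that the ratio $\rho=\theta u/T_P=xu$ is
\begin{equation}\label{rho}
\rho(s,x)=s-ax=\E\,b(t)\in(0,1).
\end{equation}
Thus a deformed oscillator has the energy of a collection of ordinary modes with
frequencies $T_Pt$ and mean frequency $\theta$.

Let $\gamma_k$ be a Gamma variable with shape $k$ and mean $1$. Let $K$ be the
specific heat $\partial(\theta u)/\partial T_P$ at fixed $q$, and put
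\[
\Delta=-\partial_s\rho(s,x),\qquad \eta=\E[tb(t)]/x .
\]
Since $b$ decreases, $0<\eta\le\rho$.

\begin{lemma}\label{lem:main}
For $s>1$ and $x>0$ the following hold.
\begin{enumerate}
\item[(i)] $\E f(x\gamma_s)\le\E f(t)\le\E f(x\gamma_{s-1})$ for convex integrable
$f$. In particular
\begin{equation}\label{sandwich}
b(x)<\rho\le b(x)+\frac{x^2}{12(s-1)},\qquad
\rho>x\Big(1+\frac xs\Big)^{-s-1}.
\end{equation}
\item[(ii)] $\Delta=x\Cov(t,\ln t)/\Var t-1>0$. At fixed $x$, the map
$q\mapsto\rho$ is a continuous increasing bijection of $[1,2)$ onto $[b(x),1)$.
\item[(iii)] We have
\begin{equation}\label{K}
\frac{\Var t}{x^2}=\frac{1+\rho-\eta}{s-\rho},\qquad
K=\frac{(s+1)\rho-s\eta}{1+\rho-\eta}\ \ge\ \E\,h(t).
\end{equation}
\item[(iv)] At fixed $s$,
\begin{align}
\rho&=1-\frac x2+\frac{x^2}{12(2-q)}+o(x^2) &&(x\to0),\label{high}\\
\rho&=s^{s+1}\zeta(s)\,x^{-s}\,(1+o(1)) &&(x\to\infty).\label{low}
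\end{align}
The second formula is locally uniform in $s$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Let $w_k$ be the density of $x\gamma_k$. Up to affine functions,
$\ln(w/w_s)$ equals $-\ln(1-e^{-t})$ and $\ln(w_{s-1}/w)$ equals
$\ln[\sinh(t/2)/t]$. Both are strictly convex. The three densities have the same
mass and mean, so Lemma \ref{lem:sign}(a) of \ref{app:b} applies to $w-w_s$ and to
$w_{s-1}-w$. The bounds \eqref{sandwich} follow from $0<b''\le\frac16$,
$\Var\gamma_k=1/k$ and $b(t)>te^{-t}$.

(ii) Holding $\E t=x$ fixed requires $\partial_sa=\Cov(t,\ln t)/\Var t$. With
\eqref{rho} this gives the formula for $\Delta$. At fixed $x$,
\begin{equation}\label{score}
\ell(t):=\partial_s\ln w=\ln t-\E\ln t-(t-x)\,\partial_sa
\end{equation}
is strictly concave, and $\E\ell=\E[t\ell]=0$. Lemma \ref{lem:sign}(a), applied to
$-\ell w$, gives $\Delta=-\E[\ell b]>0$.

As $s\to\infty$, $\rho\to b(x)$ by \eqref{sandwich}. As $s\to1$, the parameter
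$a<s/x$ is bounded. If it stayed away from $0$ along a sequence, then $\zeta(s,a)$
would diverge while $\zeta(s+1,a)$ remained bounded, contradicting \eqref{state}.
So $a\to0$ and $\rho=s-ax\to1$.

(iii) Taking $f=t$ in \eqref{parts} gives $x=\Cov(t,V)=a\Var t+x(\eta-\rho)$. This
is the first formula. Differentiating $u=s/x-a$ with respect to $1/x$ gives
$K=s-x^2/\Var t$, and hence the second. Taking $f=V$ gives
$\Var V=\E[V-h]=s-\E h$. The Cauchy--Schwarz inequality $x^2\le\Var t\,\Var V$ then
gives $K\ge\E h$.

(iv) Let $x\to0$. By (i), $\E t^2=O(x^2)$ and $\E t^4=O(x^4)$. Then
$\rho,\eta\to1$ by \eqref{b1}, and \eqref{K} gives
$\E t^2/x^2\to s/(s-1)=1/(2-q)$. Averaging $b=1-t/2+t^2/12+O(t^4)$ proves
\eqref{high}.

Let $x\to\infty$. Then $a<s/x\to0$ and, locally uniformly in $s$,
\[
u=\frac{\sum_nn(n+a)^{-s-1}}{\zeta(s+1,a)}=\zeta(s)\,a^{s+1}(1+o(1)).
\]
Hence $\rho=xu\to0$ and $a=(s-\rho)/x\sim s/x$, which proves \eqref{low}.
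\end{proof}

\section{Analysis of the deformation parameter}

\subsection{The exact index of a harmonic crystal}

\begin{theorem}\label{thm:gen}
Let $T$ be the physical temperature, and consider any harmonic crystal.
\begin{enumerate}
\item[(a)] An exact index exists if and only if $\theta\ge\av\omega$. It is then
unique and real-analytic. It equals $1+1/s$, where $s$ is the only root in
$(1,\infty)$ of
\begin{equation}\label{root}
\theta\,\zeta\Big(s,\frac{sT-U(T)}{\theta}\Big)
=sT\,\zeta\Big(s+1,\frac{sT-U(T)}{\theta}\Big).
\end{equation}
\item[(b)] If $\theta>\av\omega$, then $q(T)\to2$ as $T\to\infty$. If
$\theta=\av\omega$, then
\begin{equation}
q(\infty)=1+\frac{\av{\omega^2}-\av\omega^2}{\av{\omega^2}}.
\end{equation}
\item[(c)] Let $\theta\ge\av\omega$, and suppose that $U(T)/T\sim A(T/\theta)^d$ as
$T\to0$, with $A>0$ and $d>1$. Then $q(0^+)=1+1/d$, and
\begin{equation}
\frac1{q(T)-1}=d+\frac{\ln\big(d^{\,d+1}\zeta(d)/A\big)+o(1)}{\ln(\theta/T)} .
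\end{equation}
\end{enumerate}
\end{theorem}

\begin{proof}
Condition \eqref{exact} reads $\rho(s,x)=U(T)/T$ with $x=\theta/T$. By Lemma
\ref{lem:main}(ii) it has a solution, necessarily unique, if and only if
\begin{equation}\label{criterion}
U_E(T)\le U(T)<T .
\end{equation}

(a) For $\theta\ge\av\omega$ this holds strictly, by \eqref{jensen}. Analyticity
follows from $\Delta>0$ and the implicit function theorem. Equation \eqref{root} is
\eqref{state} with $u=U/\theta$. For $\theta<\av\omega$, \eqref{highU} gives
$U-U_E\to(\theta-\av\omega)/2<0$, so \eqref{criterion} fails for large $T$.

(b) Fix $q_1\in(1,2)$ and let $s_1=1/(q_1-1)$. By \eqref{highU} and \eqref{high},
\[
\frac UT-\rho(s_1,x)=\frac x2\Big(1-\frac{\av\omega}{\theta}\Big)
+\frac{x^2}{12}\Big(\frac{\av{\omega^2}}{\theta^2}-\frac1{2-q_1}\Big)+o(x^2).
\]
The left side has the sign of $q(T)-q_1$. If $\theta>\av\omega$, it is eventually
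positive for every $q_1$. If $\theta=\av\omega$, it is eventually positive for
$q_1<2-\av\omega^2/\av{\omega^2}$ and eventually negative for $q_1$ above this
value.

(c) The same comparison, using \eqref{low} with fixed $s_1<d$ or $s_1>d$, shows
that $s(T)\to d$. By the uniformity in \eqref{low},
$x^{s(T)-d}\to d^{\,d+1}\zeta(d)/A$. Now take logarithms.
\end{proof}

Two consequences should be noted.
\begin{itemize}
\item The mean frequency is the only choice of $\theta$ for which the exact index
exists and does not approach the singular value $2$ at high temperature. It is the
familiar choice that equates the zero point energies of the two models.
\item Criterion \eqref{criterion} applies to any continuous specific heat, with
$U=\int_0^TC$. In particular it covers Debye's formula with a continuous,
temperature dependent $\theta_D(T)\in(0,\theta_{\max}]$, the case discussed in
\cite{GD}. That specific heat is less than $1$ and at least the Debye value for
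$\theta_{\max}$. By \eqref{jensen}, it has a unique exact index for every constant
$\theta\ge\frac34\theta_{\max}$.
\end{itemize}

\subsection{$q$-deformed Einstein theory versus Debye's theory}

\begin{theorem}\label{thm:debye}
Let $T$ be the physical temperature and $\theta=\frac34\theta_D$. The exact index
of the Debye solid satisfies $q'(T)<0$ for all $T>0$, with
\begin{equation}
q(0^+)=\frac43,\qquad q(\infty)=\frac{17}{16}.
\end{equation}
As $T\to0$,
\begin{equation}
\frac1{q(T)-1}=3+\frac{\ln\big(960\,\zeta(3)/\pi^4\big)+o(1)}{\ln(\theta/T)} .
\end{equation}
\end{theorem}

\begin{proof}
Let $t_D=4x/3$, and let $w_D(t)=3t^2/t_D^3$ on $(0,t_D)$ and zero elsewhere. This
density has mean $x$, and
\begin{equation}\label{debye}
\frac UT=\int b\,w_D<Ax^{-3},\qquad
C=\int h\,w_D=\frac{4U}{T}-3b(t_D),
\end{equation}
where $A=27\pi^4/320<8.22$. Also $U/T\sim Ax^{-3}$ as $T\to0$. The limits and the
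expansion therefore follow from Theorem \ref{thm:gen}.

Differentiating $T\rho(s(T),\theta/T)=U(T)$ gives
\begin{equation}
T\Delta\,s'(T)=K-C .
\end{equation}
It remains to prove $K>C$ along the exact index.

\emph{Step 1: $K>C$ wherever $s\ge4$.} On $(0,t_D)$,
\[
t\,\partial_t\ln(w/w_D)=s-3-V(t).
\]
The right side is strictly concave and equals $s-4\ge0$ at $t=0$. It can therefore
change sign only once, from positive to negative, so $w/w_D$ is unimodal on
$(0,t_D)$. Beyond $t_D$ we have $w>w_D=0$. Hence $w-w_D$ has the sign pattern
$(-,+,-,+)$ in the sense of \ref{app:b}. It is orthogonal to $1$ and $t$, and by
exactness also to $b$. Lemma \ref{lem:sign}(b) gives $\E h>C$, and \eqref{K} gives
$K>C$.

\emph{Step 2: $s>4$ whenever $x\le100$.} By \eqref{sandwich},
$x^3\rho(4,x)>x^4(1+x/4)^{-5}$. The right side increases up to $x=16$ and then
decreases. Its values at $x=8$ and $x=100$ are $4096/243$ and $10^8/26^5$, both
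greater than $8.4$. So for $8\le x\le100$ we have $\rho(4,x)>U/T$, which means
$s>4$. By Step 1, $s'(T)>0$ whenever $s\ge4$. Hence $s$ stays above $4$ at all
higher temperatures, that is, for $x<8$.

\emph{Step 3: $K>C$ wherever $s<4$.} By Step 2, $x>100$. Put
$s_1=3+2/\ln x\in(3,4)$. Then \eqref{sandwich} gives
\[
x^3\rho(s_1,x)>s_1^{s_1+1}x^{3-s_1}\Big(1+\frac{s_1}x\Big)^{-s_1-1}
>\frac{81e^{-2}}{1.04^5}>9>A .
\]
Thus $s-3>2/\ln x$.

The function $bw$ is proportional to $t^se^{-t}$ times the decreasing function
$e^{-at}(1-e^{-t})^{-2}$. Its normalized mean $x\eta/\rho$ is therefore at most
$s+1$. Using $\rho=U/T<Ax^{-3}$, we obtain
\[
\frac{s\eta}{\rho}+4\rho<\frac{20}x+\frac{33}{x^3}<\frac{21}x<\frac2{\ln x}<s-3 .
\]
This says that $(s+1)\rho-s\eta>4\rho(1+\rho)$. By \eqref{K} and \eqref{debye},
$K>4\rho>C$.
\end{proof}

\subsection{The model with the Lagrange temperature}

In the convention of \cite{GD} two effects compete. Raising $q$ raises the energy
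at fixed $T_P$, but deformation also makes $T_P$ smaller than $T_L$. The second
effect wins at high temperature, and the condition on $\theta$ is reversed.

\begin{theorem}\label{thm:lag}
Let $T$ be the Lagrange temperature, and consider any harmonic crystal.
\begin{enumerate}
\item[(a)] If $\theta\ge\av\omega$, no exact index exists.
\item[(b)] An exact index exists if $U(T_0)\le\min\{U_E(T_0),T_0/8\}$ for some
$T_0$. For the Debye solid this holds for every $\theta\le\frac23\theta_D$.
\item[(c)] Every exact index satisfies
\begin{equation}
q(T)-1\sim\frac{\av\omega-\theta}{2T\ln(T/\theta)}\qquad(T\to\infty).
\end{equation}
\item[(d)] For all sufficiently small $\theta$ there is a real-analytic exact
index.
\end{enumerate}
\end{theorem}

\begin{proof}
Take $\theta$ as the unit of energy, so that $1/x=cT$. We first bound $c$ and $u$.
From \eqref{state} and \eqref{rho},
\begin{equation}\label{p0}
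p_0=(1-\kappa\rho)P_0,\qquad c=p_0^q/P_0=(1-\kappa\rho)^qP_0^{\kappa}.
\end{equation}
The law $P_n\propto(n+a)^{-s-1}\propto\int t^se^{-(n+a)t}dt$ is a mixture of
geometric laws. A geometric law of mean $m$ has weight $1/(1+m)$ at $0$, so
Jensen's inequality gives $P_0\ge1/(1+u)$. From $\zeta(s+1,a)\ge a^{-s}/s$ we get
$P_0\le s/a$, that is, $p_0\le x$. Hence
\begin{equation}\label{cb}
(1-\kappa\rho)^q(1+u)^{-\kappa}\le c\le(1-\kappa\rho)\min\{1,x^\kappa\}.
\end{equation}
With $u_1=1/(e^x-1)$ we also have
\begin{equation}\label{ub}
0\le u-u_1\le\kappa\qquad(x\le1).
\end{equation}
For $\kappa\le\frac12$ this follows from \eqref{sandwich}. For $\kappa>\frac12$ the
upper bound follows from $u<1/x<u_1+\frac12$. Both \eqref{cb} and \eqref{ub} hold
trivially at $q=1$.

(a) Let $T\ge3$ and suppose that $u(T,q)>U_E(T)$. Then $1/x>u>\frac52$, so $u_1>2$
and $\rho>\frac45$. Since $1/T\le x$, \eqref{cb} and \eqref{ub} give
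\[
U_E(T)\ge Tb(x)=\frac{u_1}{c}\ge u_1(1+\kappa\rho)\ge u_1+\kappa\ge u,
\]
a contradiction. So $u(T,q)\le U_E(T)$ for all $q$ when $T\ge3$. By \eqref{jensen},
condition \eqref{exact} fails there.

(b) Fix $T$, hold $u=U(T)$ fixed, and vary $q$. The function $u(x,q)$ is continuous,
strictly decreasing in $x$ and strictly increasing in $q$, and it tends to $1/x$ as
$q\to2$. So at fixed $u$, the ratio $\rho=xu$ increases continuously with $q$ and
tends to $1$. By \eqref{cb}, the function
\begin{equation}
\Lambda(q)=u/T_L=\rho c
\end{equation}
is continuous on $[1,2)$, tends to $0$ as $q\to2$, and satisfies
\begin{equation}\label{Lb}
\Lambda\ge\frac{\rho(1-\rho)^2}{1+u}.
\end{equation}
We must solve $\Lambda(q)=U(T)/T$. It is enough to find one $q$ with
$\Lambda(q)\ge U(T)/T$.

If $U(T)\le U_E(T)$, then $q=1$ will do. Otherwise $T<T_0$ by \eqref{cross}, so
\[
b(1/T)<U(T)/T\le\tfrac18<b(3).
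\]
Then $T<\frac13$ and $u<\frac1{24}$. At $q=1$ we have $\rho=\Lambda(1)<\frac18$, so
$\rho=\frac13$ at some larger $q$. There \eqref{Lb} gives
$\Lambda>\frac4{27}\cdot\frac{24}{25}>\frac18$, as required.

For the Debye solid take $T_0=\theta_D/5$. Since
$\int_5^\infty t^3e^{-t}dt=236e^{-5}$,
\[
\frac{U(T_0)}{T_0}<\frac3{125}\Big(\frac{\pi^4}{15}-236e^{-5}\Big)<0.118 .
\]
For $\theta\le\frac23\theta_D$ we have $U_E(T_0)/T_0\ge b(10/3)>0.123$.

(c) By (a), $\av\omega>1$. Along an exact index, $u=T-\av\omega/2+o(1)$ and
$u<cT\le T$, so $c\to1$. Since $c\le x^\kappa$ and $x\to0$, we get $\kappa\to0$.
Now \eqref{ub} gives $u=cT-\frac12+o(1)$, and therefore
$(1-c)T\to(\av\omega-1)/2$. Finally, \eqref{cb} gives
$-\ln c=\kappa(\ln T+O(1))$. Comparing the last two relations proves (c).

Part (d) is proved in \ref{app:smooth}.
\end{proof}

\subsection{A comparison of the descriptions of the Debye solid}

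\begin{itemize}
\item \textbf{Constant index.} No constant $q$ is exact, for any $\theta$ and in
either convention, by Theorems \ref{thm:gen} and \ref{thm:lag}. With the physical
temperature and $\theta=\frac34\theta_D$, the constants $q=17/16$ and $q=4/3$ bound
the Debye energy from below and above at all $T$. By Theorem \ref{thm:debye},
neither constant can be improved.

\item \textbf{Fitted index.} The ratio $\theta_E/\theta_D\approx0.77$ of \cite{GD}
lies in the range excluded by Theorem \ref{thm:lag}(a). An exponential form of
$q(T)$ is excluded for all parameter values by Theorem \ref{thm:lag}(c). Such a fit
may be accurate over a finite range of temperature, but it cannot be exact.

\item \textbf{Exact index.} Equation \eqref{root} with $\theta=\frac34\theta_D$
defines a universal function of $T/\theta_D$. It reproduces the whole Debye curve,
including the Dulong--Petit limit and the law
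$C_V\sim\frac{12}{5}\pi^4R\,(T/\theta_D)^3$ with its coefficient.
\end{itemize}

\section{Conclusion}

In either convention, every harmonic crystal has exactly the specific heat of a
$q$-deformed Einstein solid with one constant frequency and an analytic $q(T)$.
With the physical temperature the admissible frequencies are known completely and
the index is unique. At the threshold frequency its two limits are fixed by the
acoustic exponent and by the relative variance of the spectrum.

These results concern the energy and its total temperature derivative, as in
\cite{GD}. They determine $q(T)$ from the spectrum and do not supply a dynamical
mechanism for it. With the Lagrange temperature two points remain open: existence
for the Debye solid in the window $\frac23<\theta_E/\theta_D<\frac34$, and
continuity of the index beyond the range of Theorem \ref{thm:lag}(d).

\appendix

\section{Convexity properties of the Einstein functions}\label{app:b}

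Let $\sigma(v)=1/(1+e^v)$. The substitution $y=e^v$ gives
$\int_{\mathbb R}\sigma(v)\sigma(t-v)\,dv=b(t)$. Hence $b''$ is the convolution of
the even log-concave function $-\sigma'(v)=1/(4\cosh^2(v/2))$ with itself.
Convolution preserves log-concavity \cite{Prekopa}. So $b''$ is positive, even and
log-concave, with maximum $b''(0)=\frac16$. Together with
$-b'(t)=\int_t^\infty b''$, $b(0)=1$ and $b'(0)=-\frac12$, this proves \eqref{b1}.

The function $m=-b'''/b''$ is nondecreasing. It has $m(0)=0$ and $m'(0)=\frac15$,
so it is positive for $t>0$. Since $h'=-tb''$,
\[
\frac{h''}{b''}=t\,m(t)-1,\qquad
\frac{h'}{b'}=t\Big/\int_0^\infty\frac{b''(t+v)}{b''(t)}\,dv .
\]
The last integral is nonincreasing in $t$ by log-concavity. This proves \eqref{b2}.

We say that $\varphi$ has a given \emph{sign pattern} if $(0,\infty)$ splits into
consecutive, possibly empty, intervals on which $\varphi$ weakly takes the listed
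signs. The next lemma is a case of the classical sign change method of Karlin and
Novikoff \cite{KN}.

\begin{lemma}\label{lem:sign}
Suppose that $\varphi$ is not almost everywhere zero and that
$\int\varphi=\int t\varphi=0$.
\begin{enumerate}
\item[(a)] If $\varphi$ has pattern $(+,-,+)$, then $\int f\varphi\ge0$ for convex
$f$. The inequality is strict for strictly convex $f$.
\item[(b)] If $\varphi$ has pattern $(-,+,-,+)$ and $\int b\varphi=0$, then
$\int h\varphi>0$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) If at most two intervals were needed, a nonzero affine function would share the
sign of $\varphi$, contradicting orthogonality. So there are two cut points.
Subtract from $f$ its chord through these points. The difference shares the sign of
$\varphi$.

(b) If at most three intervals were needed, (a) applied to $\pm\varphi$ would give
$\int b\varphi\ne0$. So there are three cut points. As $b$ is strictly convex, we
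can choose $r=h-\alpha_0-\alpha_1t-\alpha_2b$ vanishing at all three. By
\eqref{b2}, $r''=b''(h''/b''-\alpha_2)$ has at most one zero, where it passes from
negative to positive. By Rolle's theorem the three zeros of $r$ are simple, there
are no others, and $r$ has signs $(-,+,-,+)$. Thus
$\int h\varphi=\int r\varphi>0$.
\end{proof}

\section{Entropy optimization under the escort constraint}\label{app:opt}

General existence and uniqueness results in this setting are due to Naudts
\cite{Naudts}. For the oscillator there is a short direct argument. We have
$c=(\sum_nP_n^{1/q})^{-q}$. For any $a>0$, H\"older's inequality gives
\[
\sum_nP_n^{1/q}\le(u+a)^{1/q}\,\zeta(s,a)^{1-1/q},
\]
with equality exactly when $P_n\propto(n+a)^{-s-1}$. This family has increasing
likelihood ratios, and its mean $\zeta(s,a)/\zeta(s+1,a)-a$ increases strictly from
$0$ to $\infty$ with $a$. So for each $u>0$ the maximizer of $S_q$ is unique, and
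\[
c^{-s}=\min_{a>0}\sum_n\Big(\frac{u+a}{n+a}\Big)^s .
\]
Differentiating at the minimizing $a$ gives
\begin{equation}\label{env}
\partial_u\ln c=-\frac1{u+a},\qquad
\partial_q\ln c\,\big|_u=-H,\qquad H:=-\sum_np_n\ln p_n .
\end{equation}
Hence $\theta/T_L=sc/(u+a)$ and $x=s/(u+a)$, which is \eqref{state}. As $u$
increases, $u+a$ increases from $0$ to $\infty$ and $c$ decreases from $1$. So
$T_P$ and $T_L$ both increase from $0$ to $\infty$.

\section{An analytic $q(T)$ for the Lagrange temperature}\label{app:smooth}

At fixed $u=\rho/x$ we have $\partial_q\ln x=s^2\Delta/K$. Since
$K\ge\E h\ge\rho$, \eqref{env} gives
\begin{equation}\label{dL}
\partial_q\ln\Lambda\le\frac{s^2\Delta}{\rho}-H .
\end{equation}
We claim that the right side is negative whenever $\rho\ge0.95$. Put $\xi=t/x$ and
$k=s-1$.

\emph{The case $s\le2$.} The function $(\xi-1)\ln\xi$ is convex, so Lemma
\ref{lem:main}(i) gives $\Cov(\xi,\ln\xi)\le\Cov(\gamma_k,\ln\gamma_k)=1/k$. By
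\eqref{K}, $\Var\xi\ge1/(s-\rho)$. Hence $\Delta\le(1-\rho)/k$.

To bound $H$, note that $(n/(n+a))^s$ increases with $n$. For $j\ge1$ this gives
\[
\sum_{n\ge j}p_n\ge(1-p_0)\frac{\zeta(s,j)}{\zeta(s)}\ge\frac{\rho}{s^2}\,j^{1-s}.
\]
Here we used $1-p_0\ge\rho/s$ from \eqref{p0}, $\zeta(s,j)\ge j^{1-s}/k$ and
$\zeta(s)\le s/k$. Since $p_n\le1/(n+1)$,
\[
H\ge\sum_np_n\ln(n+1)\ge\frac\rho{s^2}\sum_{j\ge1}j^{1-s}\ln\frac{j+1}{j}
\ge\frac{\rho}{s^2k}.
\]
The claim follows because $s^4(1-\rho)\le0.8<\rho^2$.

\emph{The case $s\ge2$.} If $x\ge\frac15$, then Lemma \ref{lem:main}(i) and
\eqref{b1} give $\rho\le\E b(\gamma_k/5)\le1-\frac1{10}+\frac1{150}<0.95$. So
$x<\frac15$, and $H\ge-\ln p_0\ge-\ln x>1$.

The function $\ell$ in \eqref{score} is the component of $\ln t$ orthogonal to $1$
and $t$. Therefore $\E\ell^2\le\E(\xi-1-\ln\xi)^2$, and we may subtract from $b$
its tangent at $x$ in $\Delta=-\E[\ell b]$. The Cauchy--Schwarz inequality and
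$b''\le\frac16$ give
\[
\Delta\le\frac{x^2}{12}\big[\E(\xi-1-\ln\xi)^2\;\E(\xi-1)^4\big]^{1/2}.
\]
Both integrands are convex, so we may replace $\xi$ by $\gamma_k$. With $\psi$ the
digamma function, the two averages become
\[
\psi'(k)-\frac1k+(\ln k-\psi(k))^2\le\frac2{k^2},\qquad
\frac3{k^2}+\frac6{k^3}\le\frac9{k^2}.
\]
As $s\le2k$, we get $s^2\Delta/\rho\le\sqrt2\,x^2/\rho<1$. This proves the claim.

\emph{Construction of the index.} Choose $T_1$ with $U(T_1)\le10^{-4}T_1$, and let
$\theta\le U(T_1)/10$. Then $U_E(T_1)>T_1-\theta/2>U(T_1)$. By \eqref{cross},
$U<U_E$ for all $T\ge T_1$.

Fix $T$ and $u=U(T)/\theta$. The set of $q$ with $\rho\ge0.95$ is an interval
$[q_0,2)$, on which $\Lambda$ decreases strictly to $0$. We check that
$\Lambda(q_0)>U(T)/T$.
\begin{itemize}
\item Suppose $q_0=1$. For $T\le T_1$ the inequality follows from
$\Lambda(1)\ge0.95$. For $T\ge T_1$ it follows from $U<U_E$.
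\item Suppose $q_0>1$. Then $0.95=\rho>1-x/2$ at $q_0$, so $u=\rho/x<9.5$ and
$T<T_1$. Now \eqref{Lb} gives $\Lambda(q_0)>2\times10^{-4}>U(T)/T$.
\end{itemize}
So $\Lambda(q)=U(T)/T$ has exactly one root in the open region $q>1$, $\rho>0.95$,
and $\partial_q\Lambda\ne0$ there. By the implicit function theorem this root is a
real-analytic function of $T$. This proves Theorem \ref{thm:lag}(d).

\begin{thebibliography}{99}
\bibitem{Einstein} A. Einstein, Ann. Phys. 22 (1907) 180.
\bibitem{Debye} P. Debye, Ann. Phys. 39 (1912) 789.
\bibitem{Tsallis} C. Tsallis, J. Stat. Phys. 52 (1988) 479.
\bibitem{TMP} C. Tsallis, R.S. Mendes, A.R. Plastino, Physica A 261 (1998) 534.
\bibitem{WW} G. Wilk, Z. W{\l}odarczyk, Phys. Rev. Lett. 84 (2000) 2770.
\bibitem{BC} C. Beck, E.G.D. Cohen, Physica A 322 (2003) 267.
\bibitem{GD} A. Guha, P.K. Das, $q$-deformed Einstein's model to describe specific
heat of solid, arXiv:1708.01887.
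\bibitem{Martinez} S. Mart\'inez, F. Nicol\'as, F. Pennini, A. Plastino, Tsallis'
entropy maximization procedure revisited, arXiv:physics/0003098.
\bibitem{Ish1} M. Ishihara, Thermodynamic quantities of independent harmonic
oscillators in microcanonical and canonical ensembles in the Tsallis statistics,
arXiv:2206.12047.
\bibitem{Ish2} M. Ishihara, Multiple quantum harmonic oscillators in the Tsallis
statistics, arXiv:2406.00306.
\bibitem{Hasegawa} H. Hasegawa, Bose--Einstein and Fermi--Dirac distributions in
nonextensive quantum statistics: exact and interpolation approaches,
arXiv:0904.2399.
\bibitem{Goswami} A. Goswami, Nonextensive thermodynamics of the Morse oscillator:
signature and solid state application, arXiv:2508.11045.
\bibitem{Boumali} A. Boumali, Exact superstatistics and normalized Tsallis
thermodynamics of one-dimensional Klein--Gordon and Dirac oscillators,
arXiv:2606.12454.
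\bibitem{Abe} S. Abe, S. Mart\'inez, F. Pennini, A. Plastino, Phys. Lett. A 281
(2001) 126.
\bibitem{Prekopa} A. Pr\'ekopa, Acta Sci. Math. (Szeged) 34 (1973) 335.
\bibitem{KN} S. Karlin, A. Novikoff, Pacific J. Math. 13 (1963) 1251.
\bibitem{Naudts} J. Naudts, Rigorous results in non-extensive thermodynamics,
arXiv:math-ph/9908025.
\end{thebibliography}

\end{document}
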